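\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{lions}{Lions' theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}
\title[A short proof of shock stability with singular viscosity]
{A short proof of the stability of viscous shock waves for the one--dimensional Navier--Stokes equations with singular viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao, Li, Li, Liu and Mei recently proved that a viscous shock of the one--dimensional isentropic Navier--Stokes system is asymptotically stable when its right end state has zero specific volume, so that the viscous coefficient is unbounded. We give a short proof of their theorem, which also requires one derivative less of the initial specific volume. The perturbation is divided by the profile, and the linearized system is estimated by one G{\aa}rding inequality and three elementary energy identities. A single contraction on the whole time half--line then produces the solution. No cut--off, regularization, compactness or continuation argument is needed.
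\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper concerns the equations of a viscous isentropic fluid in Lagrangian mass coordinates,
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=\mu\left(\dfrac{u_x}{v}\right)_x,
\end{cases}
\qquad x\in\R,\quad t>0,
\end{equation}
subject to
\begin{equation}\label{data}
(v,u)(x,0)=(v_0,u_0)(x),\qquad (v_0,u_0)(\pm\infty)=(v_\pm,u_\pm),\qquad v_->v_+=0.
\end{equation}
The unknowns are the specific volume $v>0$ and the velocity $u$, and $\mu$ is a positive constant. Because $v_+=0$, the coefficient $\mu/v$ blows up as $x\to+\infty$. The pressure is regular up to $v=0$:
\begin{equation}\label{pressure}
p\in C^4([0,\infty)),\qquad p'<0<p''\quad\text{on }[0,\infty).
\end{equation}
Zhao, Li, Li, Liu and Mei \cite[Theorem 1.3]{ZLLLM} showed that the viscous shock joining these end states is asymptotically stable. Our purpose is to prove that theorem more simply.

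\medskip

{\bf Background of study.} For $v_\pm>0$, Matsumura and Nishihara \cite{MN} proved stability under zero--mass perturbations by an energy identity for the anti--derivatives of the perturbation. One term of their identity has the right sign only under a restriction on the amplitude. Vasseur and Yao \cite{VY} and He and Huang \cite{HH} treated all amplitudes by replacing $u$ with the effective velocity of Shelukhin \cite{Sh} and Bresch and Desjardins \cite{BD}. Huang and Yuan \cite{HY} use the effective velocity at lowest order and return to $u$ at higher order. Dalibard and Perrin \cite{DP} treat a singular pressure by building global solutions from estimates for the linearized system, a scheme that we also follow.

Shocks with a singular end state were studied for scalar equations with fast diffusion in \cite{LLMN,XMNS}, and for \eqref{NS} in \cite{ZLLLM}. Zhao and Liu \cite{ZL} extended the method of \cite{ZLLLM} to more singular viscosities. We know of no other proof of the theorem.

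\medskip

{\bf Main difficulty and strategy.} Let $(V,U)$ be the profile. One has to keep $(v-V)/V$ small, and it was recognized in \cite{ZLLLM} that the key is a space--time integral bound for $(u-U)^2/V$. There the bound comes from an interaction functional, corrected by two further functionals. It is one of seven nonlinear energy lemmas, five of which use cut--offs. Local existence and time continuity are proved separately, through regularization and compactness. We keep the weights of \cite{ZLLLM} and replace these arguments by two observations.

First, $(u-U)^2/V$ is, up to a harmless factor, the dissipation in the original identity of Matsumura and Nishihara. The term of uncertain sign in that identity has a coefficient of size $|V_x|$, in spite of the singularity, and the effective--velocity estimate controls exactly such terms. So the key bound follows by using the two classical identities one after the other.

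Second, in the unknowns $(v-V)/V$ and $(u-U)/V$, the linearized system satisfies a G{\aa}rding inequality on the unweighted space $H^1\times H^1$. This one inequality gives existence, time continuity and the top--order estimates. The whole nonlinearity is a single quadratic term in the stress, which is handled by a contraction on $[0,\infty)$. Beyond elementary facts, we quote only Lions' textbook theorem on linear evolution equations.

\medskip

\noindent\textbf{Notation.}
Constants $C$ depend only on $p$, $\mu$ and $v_-$. Integrals without limits are over $x\in\R$. We use $\|\cdot\|$ for the norm of $L^2(\R)$, $\|\cdot\|_j$ for that of $H^j(\R)$, and $(\cdot,\cdot)_1$ for the inner product of $H^1$, also for pairs of functions. Recall that $\|f\|_{L^\infty}\le\|f\|_1$ and that $H^1$ is an algebra. The space $H^1_w$ with weight $w>0$ has the norm $\|f\|_{1,w}=(\int w(f^2+f_x^2))^{1/2}$.

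\medskip

{\bf Viscous shock waves.} As in \cite{ZLLLM}, a profile is a classical solution $(V,U)(z)$, $z=x-st$, of \eqref{NS} such that
\begin{equation}\label{ends}
V>0,\qquad (V,U)(\pm\infty)=(v_\pm,u_\pm),\qquad (U_z/V)(\pm\infty)=0.
\end{equation}
We need the following part of \cite[Theorem 1.1]{ZLLLM}, whose short proof is included.

\begin{theorem}[Existence of the profile]\label{thm:profile}
Under \eqref{pressure}, there is a profile precisely when
\begin{equation}\label{RH}
u_+-u_-=sv_-,\qquad s=-\sqrt{(p(0)-p(v_-))/v_-}.
\end{equation}
Any two profiles are translates of each other, and $0<V<v_-$, $V_z<0$.
\end{theorem}

{\bf Stability of viscous shock waves.} Fix a profile and a shift $x_0$. Except in the proof of Theorem \ref{thm:profile}, $(V,U)$ is from now on evaluated at $x-st+x_0$, and $(V_0,U_0)$ is its value at $t=0$. The initial effective velocities are
\[
b_0=u_0-\mu v_{0x}/v_0,\qquad B_0=U_0-\mu V_{0x}/V_0.
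\]
The zero--mass hypothesis of \cite{ZLLLM} is that, for the chosen $x_0$, both $v_0-V_0$ and $b_0-B_0$ are integrable with integral zero. Their anti--derivatives are
\[
(\phi_0,\psi_0)(x)=\int_{-\infty}^x(v_0-V_0,\ b_0-B_0)(x')\,\mathrm dx'.
\]
Put $w=V^{-2}$ and $w_0=V_0^{-2}$. We shall see that $|V_x|\le CV$, so $\|f\|_{1,w}$ is equivalent to $\|f/V\|_1$. Thus $f\in C([0,\infty);H^1_w)$ means $f/V\in C([0,\infty);H^1)$, in the fixed or equivalently in the moving frame. Solutions have $v>0$ and satisfy \eqref{NS} in the sense of distributions.

\begin{theorem}[Stability of viscous shock waves]\label{thm:main}
Assume \eqref{pressure}, \eqref{RH} and the zero--mass hypothesis. There is $\delta=\delta(p,\mu,v_-)>0$ with the following property. If
\begin{equation}\label{small}
\varepsilon:=\|\phi_0\|+\|\psi_0\|+\|v_0-V_0\|_{1,w_0}+\|u_0-U_0\|_{1,w_0}\le\delta,
\end{equation}
then \eqref{NS}--\eqref{data} has exactly one global solution with
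\begin{equation}\label{class}
v-V,\ u-U\in C([0,\infty);H^1_w).
\end{equation}
It satisfies $\|(v-V,u-U)(t)\|_{1,w}\le C\varepsilon$ for all $t\ge0$, and
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\R}|(v-V,u-U)(x,t)|=0.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.3]{ZLLLM}, where \eqref{small} is assumed with $\|\psi_0\|_2$ in place of $\|\psi_0\|$. That stronger assumption requires a second derivative of $v_0$, which the proof in \cite{ZLLLM} propagates. Here it is neither assumed nor estimated.
\end{remark}

Section~\ref{sec:profiles} proves Theorem \ref{thm:profile} and records the bounds on the profile that we use. Section~\ref{sec:stability} proves Theorem \ref{thm:main}.

\section{Existence of shock profiles}\label{sec:profiles}
\begin{proof}[Proof of Theorem \ref{thm:profile}]
Integrated from $+\infty$ with the help of \eqref{ends}, the traveling wave equations read
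\begin{equation}\label{ode}
U=u_+-sV,\qquad s\mu V_z=V^2h(V),\qquad h(V):=-\int_0^1p'(\tau V)\,\mathrm d\tau-s^2.
\end{equation}
In particular $\mu U_z/V=-Vh(V)$. The conditions at $-\infty$ therefore force $u_+-u_-=sv_-$ and $h(v_-)=0$, that is, $s^2=(p(0)-p(v_-))/v_->0$. Since $h'<0$, the equation for $V$ then has only the equilibria $0$ and $v_-$, and $h>0$ between them. Its solutions with values in $(0,v_-)$ are strictly monotone, join the two equilibria, and are translates of each other. They run from $v_-$ to $0$ exactly when $s<0$. Conversely, under \eqref{RH} these solutions satisfy \eqref{NS} and \eqref{ends}.
\end{proof}

The following coefficients will appear:
\[
c=-p'(V),\qquad a=c+h(V),\qquad k=\frac{V_x}{V}=\frac{Vh(V)}{s\mu},\qquad m=\frac1{aV}.
\]
Both $c$ and $a$ are strictly positive $C^3$ functions of $V$ on the closed interval $[0,v_-]$.

\begin{lemma}\label{lem:profile}
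For all $x$ and $t$,
\[
|V_x|+|V_t|\le CV^2,\qquad |V_x|\le Cc_t,\qquad |m_x|\le C,\qquad |m_{xx}|+|(1/a)_t|\le C|V_x|.
\]
\end{lemma}
\begin{proof}
We have $V_t=-sV_x$. With \eqref{ode}, this gives the first bound, the bound on $(1/a)_t$, and $c_t=|s|p''(V)|V_x|$. Also by \eqref{ode},
\[
m_x=-\frac{(a+Va'(V))\,h(V)}{s\mu a^2}
\]
is a $C^1$ function of $V\in[0,v_-]$, which gives the bounds on $m_x$ and $m_{xx}$. (The same property of $(1/V)_x$ is used in \cite[Lemma 2.1]{ZLLLM}.)
\end{proof}

\section{Nonlinear asymptotic stability}\label{sec:stability}
\subsection{Perturbation equations and the main estimates}
We stay in the coordinates $(x,t)$ and take as unknown
\[
y=(\theta,\omega)=\Bigl(\frac{v-V}V,\ \frac{u-U}V\Bigr).
\]
The mass equation is $(V\theta)_t=(V\omega)_x$. Since $V_t=-skV$, this is the same as
\[
\theta_t=\sigma(y):=\omega_x+k(\omega+s\theta).
\]
It implies $u_x/v-U_x/V=(\log(v/V))_t=\sigma(y)/(1+\theta)$. The momentum equation thus becomes $(V\omega)_t=F_x$, where $F=\mu\sigma(y)/(1+\theta)-p(v)+p(V)$. Separating the linear part of $F$, we find that \eqref{NS} is equivalent to
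\begin{equation}\label{lin}
(V\theta)_t=(V\omega)_x,\qquad (V\omega)_t=F_x,\qquad F=\mu\sigma(y)+cV\theta+N,
\end{equation}
with $N=\mathcal N(y)$ given by
\begin{equation}\label{nonlin}
\mathcal N(y)=-\frac{\mu\theta}{1+\theta}\,\sigma(y)
+V\theta\int_0^1\bigl[p'(V)-p'(V+\tau V\theta)\bigr]\,\mathrm d\tau.
\end{equation}

We use two time--dependent norms, and a dissipation built from them:
\[
|f|_\pm^2=\int V^{\pm1}(f^2+f_x^2),\qquad \D(y)=|y|_+^2+|\omega_x|_-^2.
\]
Since $|V_x|\le CV$, the norm $|f|_\pm$ is equivalent to $\|V^{\pm1/2}f\|_1$. Hence
\begin{equation}\label{rules}
\begin{gathered}
|f|_+\le C\|f\|_1\le C|f|_-,\qquad |(f,g)_1|\le|f|_+|g|_-,\qquad |fg|_-\le C\|f\|_1|g|_-,\\
|Vf|_-+|cVf|_-+|kf|_-\le C|f|_+,\qquad |\sigma(y)|_-^2\le C\D(y).
\end{gathered}
\end{equation}
Let $X$ be the Banach space of $y\in C([0,\infty);H^1\times H^1)$, and $Z$ that of functions $N(x,t)$, for which the following norms are finite:
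\[
\|y\|_X^2=\sup_{t\ge0}\|y\|_1^2+\int_0^\infty\D(y),\qquad
\|N\|_Z=\int_0^\infty\!\!\int|N|+\Bigl(\int_0^\infty|N|_-^2\Bigr)^{1/2}.
\]
The space $X_T$ is defined like $X$, with $[0,T]$ as time interval. Existence will follow from the next two propositions.

\begin{proposition}[Linear estimate]\label{prop:lin}
Let $N\in Z$ and $y_0\in H^1\times H^1$. Suppose that $V_0y_0=(\phi_{0x},\Psi_{0x})$ with $\phi_0,\Psi_0\in L^2$, and put $I=\|\phi_0\|+\|\Psi_0\|+\|y_0\|_1$. Then \eqref{lin} has a solution $y\in X$ with $y(0)=y_0$ which depends linearly on $(y_0,N)$ and satisfies
\[
\|y\|_X\le C_1(I+\|N\|_Z).
\]
\end{proposition}

\begin{proposition}[Nonlinear estimate]\label{prop:nonlin}
If $\|y\|_X,\|\tilde y\|_X\le1/2$, then
\[
\|\mathcal N(y)-\mathcal N(\tilde y)\|_Z\le C_2(\|y\|_X+\|\tilde y\|_X)\|y-\tilde y\|_X.
\]
\end{proposition}

\subsection{Linear existence and the weighted estimate}
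We use the following result; see \cite[Chapter 3]{LM} or \cite[Theorem 10.9]{Br}, and \cite[Chapter III, Lemma 1.2]{Te} for the energy identity.

\begin{lions}
Let $\mathcal W\subset\mathcal H$ be separable real Hilbert spaces, the embedding being dense and continuous. For $0\le t\le T$ let $\mathcal A(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $\mathcal W$, measurable in $t$, such that $\mathcal A(t;y,y)\ge\nu\|y\|_{\mathcal W}^2-\lambda\|y\|_{\mathcal H}^2$ for some constants $\nu,\lambda>0$. Given $y_0\in\mathcal H$ and $\ell\in L^2(0,T;\mathcal W')$, there is a unique $y\in L^2(0,T;\mathcal W)\cap H^1(0,T;\mathcal W')\cap C([0,T];\mathcal H)$ with $y(0)=y_0$ and
\[
\ddt(y,\tilde y)_{\mathcal H}+\mathcal A(t;y,\tilde y)=\ell(t;\tilde y)\qquad\text{for all }\tilde y\in\mathcal W.
\]
Moreover, $\|y\|_{\mathcal H}^2$ is absolutely continuous and $\frac12\ddt\|y\|_{\mathcal H}^2+\mathcal A(t;y,y)=\ell(t;y)$.
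\end{lions}

\begin{lemma}\label{lem:garding}
For $y_0\in H^1\times H^1$ and $N\in Z$, the system \eqref{lin} has a global solution with $y(0)=y_0$, depending linearly on $(y_0,N)$. For every $T>0$ it belongs to $X_T$, and
\begin{equation}\label{top}
\|y\|_{X_T}^2\le C\Bigl(\|y_0\|_1^2+\|N\|_Z^2+\int_0^T\!\!\int V(\theta^2+\omega^2+\theta_x^2)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Take $\mathcal H=H^1\times H^1$ and $\mathcal W=\{y\in\mathcal H:|\omega_x|_-<\infty\}$, with squared norm $\|y\|_1^2+\D(y)$ evaluated at $t=0$. As $(\log V)_t$ is bounded, the other times $t\in[0,T]$ give uniformly equivalent norms. The system \eqref{lin} can be written as
\begin{equation}\label{lin2}
\theta_t=\sigma(y),\qquad \omega_t=F_x/V+sk\omega.
\end{equation}
Pairing it in $\mathcal H$ with $\tilde y=(\xi,\zeta)$ leads us to define
\begin{gather*}
J(F,\zeta)=\int\frac{F(\zeta_x-k\zeta)+F_x\zeta_{xx}}V,\qquad \ell(t;\tilde y)=-J(N,\zeta),\\
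\mathcal A(t;y,\tilde y)=J(\mu\sigma(y)+cV\theta,\zeta)-(\sigma(y),\xi)_1-s(k\omega,\zeta)_1.
\end{gather*}
By \eqref{rules}, $|J(F,\zeta)|\le C|F|_-\D(\tilde y)^{1/2}$. It follows that $\ell\in L^2(0,T;\mathcal W')$ and that the forms $\mathcal A$, which are continuous in $t$, are uniformly bounded on $\mathcal W$.

The leading term of $\mathcal A(t;y,y)$ is $\mu|\omega_x|_-^2$, and \eqref{rules} bounds every other term by $C|y|_+\D(y)^{1/2}$. Thus $\mathcal A(t;y,y)\ge\frac\mu2\D(y)-C|y|_+^2$. One part of $|y|_+^2$ can be absorbed, because
\[
\int V\omega_x^2=-\int V\omega(\omega_{xx}+k\omega_x)\le C\|V^{1/2}\omega\|\,\D(y)^{1/2}.
\]
We arrive at the G{\aa}rding inequality
\begin{equation}\label{garding}
\mathcal A(t;y,y)\ge\frac\mu4\D(y)-C\int V(\theta^2+\omega^2+\theta_x^2),
\end{equation}
in which $C$ does not depend on $T$. Lions' theorem now yields $y\in X_T$. By its uniqueness statement, $y$ is independent of $T$ and linear in $(y_0,N)$. The energy identity, \eqref{garding} and $|\ell(t;y)|\le\frac\mu8\D(y)+C|N|_-^2$ give \eqref{top}.

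It remains to recover \eqref{lin2}. The choice $\zeta=0$ gives $\theta_t=\sigma(y)$ in $L^2(0,T;H^1)$. Next, for $\varphi\in C_c^\infty(\R)$ take $\xi=0$ and $\zeta=\frac12e^{-|x|}*\varphi$, so that $\zeta-\zeta_{xx}=\varphi$. This function and its derivatives decay exponentially, whereas $1/V$ is Lipschitz by Lemma \ref{lem:profile}. Hence $(0,\zeta)\in\mathcal W$ and $\zeta/V\in H^1$. Since $(\zeta_x-k\zeta)/V=(\zeta/V)_x$, we have $J(F,\zeta)=-\int F_x\varphi/V$. Also $(f,\zeta)_1=\int f\varphi$ for $f\in H^1$. Therefore $\ddt\int\omega\varphi=\int(F_x/V+sk\omega)\varphi$, as required.
\end{proof}

\subsection{Basic energy estimates}
Each of the three terms under the last integral in \eqref{top} is controlled by one energy identity.

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $y$ be the solution from Lemma \ref{lem:garding}, fix $T>0$, and set
\[
\phi=\phi_0+\int_0^tV\omega\,\mathrm d\tau,\qquad \Psi=\Psi_0+\int_0^tF\,\mathrm d\tau,\qquad \chi=\Psi-\mu\theta.
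\]
By \eqref{lin}, $\phi_x=V\theta$ and $\Psi_x=V\omega$. The functions $V\omega$, $F$ and $\theta_t$ lie in $L^2(0,T;H^1)$, so $\phi,\Psi,\chi\in H^1(0,T;H^1)$. This regularity justifies the computations below. Using first $\sigma(y)=\theta_t$ and then $\mu\sigma(y)=\mu\Psi_{xx}/V+h\phi_x$, we obtain two forms of the integrated system:
\begin{alignat}{2}
\phi_t&=\chi_x+\mu\theta_x,\qquad&\chi_t&=c\phi_x+N,\label{formA}\\
\phi_t&=\Psi_x,&\Psi_t&=a\phi_x+\mu\Psi_{xx}/V+N.\label{formB}
\end{alignat}
Introduce the finite quantities
\[
K=\|y\|_{X_T}+\sup_{t\le T}\|\Psi\|,\qquad Q=I^2+\|N\|_Z^2+K\|N\|_Z.
\]
The norm $\|(\chi,\Psi)\|_1$ is at most $CI$ at $t=0$, and at most $CK$ on $[0,T]$. In particular,
\begin{equation}\label{force}
\int_0^T\!\!\int|N|(|\chi|+|\Psi|)\le CQ.
\end{equation}

\emph{Step 1: the term $V\theta^2$.} This is the linear form of the effective--velocity estimate of \cite{VY,HH}, which is also the starting point of \cite{ZLLLM}. Test \eqref{formA} with $(\phi,\chi/c)$. The terms $\phi\chi_x+\chi\phi_x$ integrate to zero, leaving
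\[
\frac12\ddt\int\Bigl(\phi^2+\frac{\chi^2}c\Bigr)+\mu\int V\theta^2+\int\frac{c_t}{2c^2}\chi^2=\int\frac{N\chi}c.
\]
By Lemma \ref{lem:profile}, $|V_x|\Psi^2=|V_x|(\chi+\mu\theta)^2\le C(c_t\chi^2+V\theta^2)$. With \eqref{force} we get
\begin{equation}\label{E1}
\int_0^T\!\!\int\bigl(V\theta^2+|V_x|\Psi^2\bigr)\le CQ.
\end{equation}

\emph{Step 2: the term $V\omega^2$.} Following \cite{MN}, test \eqref{formB} with $(\phi,\Psi/a)$. Since $m\Psi_x=\omega/a\in H^1$ and $m_x$, $m_{xx}$ are bounded,
\[
\int m\Psi\Psi_{xx}=\int\Psi(m\Psi_x)_x-\int m_x\Psi\Psi_x=-\int\frac{V\omega^2}a+\frac12\int m_{xx}\Psi^2.
\]
Consequently,
\[
\frac12\ddt\int\Bigl(\phi^2+\frac{\Psi^2}a\Bigr)+\mu\int\frac{V\omega^2}a
=\frac12\int\bigl(\mu m_{xx}+(1/a)_t\bigr)\Psi^2+\int\frac{N\Psi}a.
\]
The first term on the right is at most $C\int|V_x|\Psi^2$ by Lemma \ref{lem:profile}. So \eqref{force} and \eqref{E1} give
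\begin{equation}\label{E2}
\sup_{t\le T}\|\Psi\|^2+\int_0^T\!\!\int V\omega^2\le CQ.
\end{equation}

\emph{Step 3: the term $V\theta_x^2$.} We have $\chi_x=V\omega-\mu\theta_x$ and $\chi_{xt}=(cV\theta+N)_x$. As $|(cV)_x|\le CV$, Young's inequality gives
\begin{align*}
\frac12\ddt\|\chi_x\|^2&=\int(V\omega-\mu\theta_x)\bigl(cV\theta_x+(cV)_x\theta+N_x\bigr)\\
&\le-\frac\mu2\int cV\theta_x^2+C\int V(\theta^2+\omega^2)+C|N|_-^2.
\end{align*}
By \eqref{E1} and \eqref{E2}, $\int_0^T\!\int V\theta_x^2\le CQ$.

Inserted in \eqref{top}, the three steps give $\|y\|_{X_T}^2\le CQ$. Together with \eqref{E2} this is $K^2\le CQ$, and hence $K\le C(I+\|N\|_Z)$. The constant is independent of $T$, so we may let $T\to\infty$.
\end{proof}

\subsection{Global existence and convergence}
\begin{proof}[Proof of Proposition \ref{prop:nonlin}]
Both terms of \eqref{nonlin} have the form $\gamma(V,\theta)G(y)$. Here $\gamma$ is $C^2$ on $[0,v_-]\times[-\frac12,\frac12]$ with $\gamma(V,0)=0$. The factor $G(y)$ is $\sigma(y)$ or $V\theta$; it is linear in $y$, and $\int_0^\infty|G(y)|_-^2\le C\|y\|_X^2$ by \eqref{rules}. The difference $f=\gamma(V,\theta)-\gamma(V,\tilde\theta)$ satisfies
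\[
|f|\le C|\theta-\tilde\theta|,\qquad |f_x|\le C|\theta_x-\tilde\theta_x|+C(1+|\theta_x|)|\theta-\tilde\theta|,
\]
so $\|f\|_1\le C\|\theta-\tilde\theta\|_1$. For any $g$, \eqref{rules} and the Cauchy--Schwarz inequality now give
\[
|fg|_-\le C\|\theta-\tilde\theta\|_1|g|_-,\qquad \int|fg|\le C|\theta-\tilde\theta|_+|g|_-.
\]
Hence $\|fG(\hat y)\|_Z\le C\|y-\tilde y\|_X\|\hat y\|_X$ for every $\hat y\in X$. Apply this bound, for the pairs $(y,\tilde y)$ and $(\tilde y,0)$, to the two terms on the right of
\[
\gamma(V,\theta)G(y)-\gamma(V,\tilde\theta)G(\tilde y)
=fG(y)+[\gamma(V,\tilde\theta)-\gamma(V,0)]\,G(y-\tilde y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $y_0=(\theta_0,\omega_0)=(v_0-V_0,u_0-U_0)/V_0$. For small $\delta$ we have $|\theta_0|\le1/2$. The function $\Psi_0=\psi_0+\mu\log(1+\theta_0)$ satisfies $\Psi_{0x}=u_0-U_0$ and $\|\Psi_0\|\le\|\psi_0\|+2\mu\|\theta_0\|$. Thus Proposition \ref{prop:lin} applies, with $I\le C\varepsilon$. Put $R=2C_1I$, and take $\delta$ so small that $R\le1/2$ and $C_1C_2R\le1/4$.

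For $\|y\|_X\le R$, let $\mathcal Ty$ be the solution of \eqref{lin} given by Proposition \ref{prop:lin} for the data $y_0$ and $N=\mathcal N(y)$. By linearity, $\mathcal Ty-\mathcal T\tilde y$ is the solution with zero data and $N=\mathcal N(y)-\mathcal N(\tilde y)$. Since $\mathcal N(0)=0$, the two propositions give
\[
\|\mathcal Ty\|_X\le\tfrac12R+C_1C_2R^2\le R,\qquad
\|\mathcal Ty-\mathcal T\tilde y\|_X\le\tfrac12\|y-\tilde y\|_X
\]
on this ball. So $\mathcal T$ has a fixed point $y$ with $\|y\|_X\le R\le C\varepsilon$. Then $(v,u)=(V,U)+Vy$ solves \eqref{NS}--\eqref{data}, has $v\ge V/2$, and satisfies \eqref{class} and the stated uniform bound.

\emph{Convergence.} By \eqref{rules}, $\|Vy\|_1^2+\|F\|_1^2\le C(\D(y)+|\mathcal N(y)|_-^2)$, which is integrable in time. Hence $Vy$ and $(Vy)_t=((V\omega)_x,F_x)$ belong to $L^2(\R\times(0,\infty))$. It follows that $\|Vy\|^2$ lies in $W^{1,1}(0,\infty)$ and so tends to zero. Since $\|Vy\|_1$ is bounded, the inequality $\|Vy\|_{L^\infty}^2\le C\|Vy\|\,\|Vy\|_1$ proves \eqref{conv}.

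\emph{Uniqueness.} We adapt the argument of \cite[Appendix A]{ZLLLM}. Let $(v_i,u_i)$, $i=1,2$, be solutions in the class \eqref{class}, not necessarily small, with the same data. Fix $T>0$; the constants $C_T$ below may depend on $T$ and on both solutions. On $\R\times[0,T]$ the ratios $v_i/V$ are continuous and positive, and they tend to $1$ uniformly as $|x|\to\infty$. They therefore lie between two positive constants, and
\[
\Lambda=\log\frac{v_1}{v_2},\qquad M=\int_0^t(u_1-u_2)\,\mathrm d\tau,\qquad P=\int_0^t\bigl(p(v_1)-p(v_2)\bigr)\,\mathrm d\tau
\]
belong to $C([0,T];H^1)$. Integrating \eqref{NS} in time, with $u_{ix}/v_i=(\log v_i)_t$, gives $M_x=v_1-v_2$ and $M_t=(\mu\Lambda-P)_x$. Hence
\[
\frac12\|M(t)\|^2+\mu\int_0^t\!\!\int\Lambda M_x=\int_0^t\!\!\int PM_x.
\]
Put $Y(t)=\int_0^t\|M_x\|^2$. Since the $v_i$ are bounded, $M_x^2\le C_T\Lambda M_x$ and $\|P(t)\|^2\le C_TY(t)$. Young's inequality then yields $Y(t)\le C_T\int_0^tY$, so $Y=0$ by Gronwall's lemma. Thus $v_1=v_2$, whence $\Lambda=P=0$ and $u_1-u_2=M_t=0$.
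\end{proof}

\end{document}
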